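\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathbf N}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\hu}{\widehat u}

\begin{document}

\title[A short proof of nonuniqueness]
{A Short Proof of Nonuniqueness\\ for the Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christ proved that the renormalized cubic Schr\"odinger equation on the
circle has nonzero weak solutions in $C^0([0,1],H^s)$, $s<0$, with zero
initial datum. We give a short proof of this theorem, including the norm
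convergence of the truncated nonlinearity. The equations for the
coefficients of a suitable lacunary Fourier series form a triangular
system, which is solved exactly. The analysis then reduces to the
convergence of one numerical series.
\end{abstract}

\maketitle

\section{Introduction}

Consider on $\T=\mathbb R/2\pi\Z$ the Cauchy problem
\begin{equation}\label{nls}
\left\{
\begin{aligned}
&iu_t+u_{xx}+\omega\NN(u)=0\\
&u(0,x)=u_0(x),
\end{aligned}
\right.
\tag{NLS$^*$}
\end{equation}
in which $\omega$ is a nonzero constant and
\[
\NN(u)=\big(|u|^2-2\mu(|u|^2)\big)u,
\qquad
\mu(f)=\frac1{2\pi}\int_\T f\,dx .
\]
For real $\omega$, its smooth solutions differ from those of the usual
cubic equation only by a time-dependent phase. The usual equation is
wellposed in $H^s$ for $s\ge0$ \cite{bourgain}, and for $s\ge\frac16$
its solutions are unique in the whole of $C^0([0,T],H^s)$ \cite{gko}.

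Christ \cite{christ} showed that uniqueness fails for \eqref{nls} in
$C^0([0,1],H^s)$ for every $s<0$, even if all Fourier truncations of a
solution are required to assign the same value to the nonlinear term. He
obtained a nonzero solution with zero datum as a limit of solutions of
forced equations, and then proved separately that its nonlinear term
exists.

Here such a solution is written down by a recursion, and the existence of
its nonlinear term is deduced from the equations that the recursion
solves. The proof occupies \S\S\ref{sec:ode}--\ref{sec:solution} and uses
no result from the literature. The sources of its ideas are given in
\S\ref{sec:earlier}.

\section{Results}

\subsection{Definitions}
We write $\hu_n(t)=\mu(u(t,\cdot)e^{-inx})$ for the spatial Fourier
coefficients of $u$, and
$\|f\|_{H^s}^2=\sum_n(1+n^2)^s|\widehat f_n|^2$. The operator
$e^{it\Delta}$ multiplies the $n$-th coefficient by $e^{-in^2t}$. The
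notions below are those of \cite{christ}.

\begin{definition}
Operators $\PP_Nf=\sum_n m_N(n)\widehat f_ne^{inx}$, $N\in\mathbb N$,
form a \emph{sequence of Fourier cutoff operators} if each
$m_N:\Z\to\mathbb C$ is finitely supported,
$\sup_{N,n}|m_N(n)|<\infty$, and $m_N(n)\to1$ as $N\to\infty$ for each $n$.
\end{definition}

\begin{definition}
Let $u\in C^0([0,1],H^s)$ and $u(0,\cdot)=u_0$. We call $u$ a \emph{weak
solution of \eqref{nls} in the extended sense} if there is a distribution,
denoted $\NN(u)$, such that
\[
\NN(\PP_Nu)\to\NN(u)\quad\text{in }\mathcal D'((0,1)\times\T)
\]
for every sequence of Fourier cutoff operators, and
$iu_t+u_{xx}+\omega\NN(u)=0$ in $\mathcal D'((0,1)\times\T)$.
\end{definition}

The space $C^{-1}([0,1],H^s)$ consists of the derivatives $F=\partial_tG$
of functions $G\in C^0([0,1],H^s)$ with $G(0)=0$. The norm of $F$ is by
definition that of its primitive $G$.

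\subsection{The cubic nonlinearity}

\begin{theorem}\label{thm:main}
Let $\omega\neq0$. There exists $u\not\equiv0$ which, for every $s<0$,
belongs to $C^0([0,1],H^s)$ and is a weak solution of \eqref{nls} in the
extended sense with $u_0\equiv0$. Moreover, for every $s<0$ and every
sequence of Fourier cutoff operators,
\[
e^{-it\Delta}\NN(\PP_Nu)\to e^{-it\Delta}\NN(u)
\quad\text{in the norm of }C^{-1}([0,1],H^s).
\]
\end{theorem}

This is the main theorem of \cite{christ} (Theorem 2.1 there), with the
small addition that one solution serves for all $s<0$.

\subsection{Earlier work}\label{sec:earlier}
The mechanism behind Theorem~\ref{thm:main} is Christ's. Two modes at
high frequencies $M$ and $2M-n$ are small in $H^s$, yet they exert a
prescribed force on the mode $n$. Christ points to the examples of
Scheffer \cite{scheffer} and Shnirelman \cite{shnirelman} for the Euler
equation as precedents.

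The construction closest in form to ours is that of Lemari\'e-Rieusset
\cite{lr}, for steady solutions in $H^{-1}$ of the two-dimensional
Navier--Stokes equations. He adds one pair of modes at each step to cancel
one Fourier mode of the error, and defines the nonlinearity by an
absolutely convergent series of interactions, which he computes and
estimates explicitly. Both the one-mode step and absolute convergence are
used below.

Gismondi, Ma, Pathak and Radu \cite{gmpr} treat generalized KdV equations
by convex integration, and observe that absolute convergence implies
independence of the Fourier cutoffs. Peng \cite{peng} does the same for the
usual cubic Schr\"odinger equation, and obtains nonuniqueness in
$C^0([0,1],H^\alpha)$ for all $\alpha<\frac16$, with the nonlinearity
converging in a weighted Wiener norm of order less than $-3$. That
regularity comes from intermittent building blocks and is not reached here.
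Peng also uses a time cutoff, and avoids extracting roots by making the
cancellation linear in the amplitude of the higher mode, as we do.

\subsection{Quadratic nonlinearities}
The same method gives Theorem 2.4 of \cite{christ}; see
\S\ref{sec:variants}. We do not treat the variant in \cite{christ} for
Fourier coefficients in $\ell^p$.

\begin{theorem}\label{thm:quad}
Theorem~\ref{thm:main} remains true if $\NN(u)$ is replaced by
$Q(u)=u^2$, $\bar u^2$, or $|u|^2-\mu(|u|^2)$.
\end{theorem}

\subsection{Discussion}
The equation for $\hu_n$ is not treated as a differential equation for
$\hu_n$. It is solved algebraically for a coefficient of much higher
frequency, rather as in Tychonoff's example for the heat equation
\cite{tychonoff}. If the frequencies are sparse enough, later choices never
disturb an equation already solved. Each amplitude is determined before its
frequency is chosen, so the amplitudes can be made to grow at most
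logarithmically with the frequency.

All but one of the interactions created at each step land at high
frequency, and these are summable by counting. The remaining one lands at
low frequency, and its amplitude involves time derivatives of earlier
amplitudes. We never estimate it directly. In the integral form of the
equation it is a sum of terms already known to be summable, in exactly the
norm that the theorem requires.

Compared with \cite{christ}, this removes the approximation theorem for
forced equations and its five error bounds (Proposition 4.1 and Lemma 4.2
there), the factorization of functions vanishing to infinite order, the
iteration with shrinking tolerances, and the second pass through the error
terms in the presence of cutoffs (Lemmas 5.1, 5.2 and Corollary 5.3 there).

\section{Reformulation in terms of Fourier coefficients}\label{sec:ode}

Put $L=i\partial_t+\partial_x^2$ and $E(v)=Lv+\omega\NN(v)$. A triple
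$(p,q,r)\in\Z^3$ has \emph{output} $p-q+r$ and \emph{weight}
\[
c_{pqr}=1-\delta_{pq}-\delta_{qr}\in\{-1,0,1\}.
\]
If $v$ is a trigonometric polynomial in $x$, then
\begin{equation}\label{expand}
\NN(v)=\sum_{p,q,r}c_{pqr}\,
\widehat v_p\overline{\widehat v_q}\,\widehat v_r\,e^{i(p-q+r)x},
\end{equation}
because in the expansion of $v\bar vv$ the terms with $p=q$ add up to
$\mu(|v|^2)v$, and so do those with $q=r$. The equation $E(u)=0$ thus
corresponds formally to the system
\begin{equation}\label{system}
\Big(i\frac d{dt}-n^2\Big)\hu_n
+\omega\sum_{p-q+r=n}c_{pqr}\,\hu_p\overline{\hu_q}\,\hu_r=0,
\qquad n\in\Z.
\end{equation}

\section{The main step}\label{sec:main}

\subsection{The frequencies}
List the integers as $n_1,n_2,n_3,\ldots=0,1,-1,2,-2,\ldots$.
Consider integers $M_k$, $M_k'$ with
\begin{equation}\label{freq}
M_0=1,\qquad M_k\ge20M_{k-1},\qquad M_k'=2M_k-n_k\qquad(k\ge1).
\end{equation}
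Then $|n_k|<k\le M_{k-1}$, so $M_k<M_k'<3M_k<M_{k+1}$. For $k\ge1$ we call
$M_k$ and $M_k'$ the frequencies of \emph{level} $k$. The level of a triple
of such frequencies is the largest level of its entries. The triple
$(M_k,M_k',M_k)$ is called \emph{principal}. It has weight $1$ and output
$n_k$.

\begin{lemma}\label{lem:freq}
If $(p,q,r)$ is a nonprincipal triple of level $k$ with nonzero weight,
then $|p-q+r|>M_k/2$.
\end{lemma}

\begin{proof}
Give $M_k$ the label $1$, $M_k'$ the label $2$, and all frequencies of
lower level the label $0$. Each of these frequencies is within $3M_{k-1}$
of $M_k$ times its label. Let $\alpha,\beta,\gamma$ be the labels of
$p,q,r$. They are not all zero.

Suppose that $\beta=\alpha+\gamma$. If $\gamma=0$, then $p=q\ne r$. If
$\alpha=0$, then $p\neq q=r$. In both cases the weight is zero. Otherwise
$(\alpha,\beta,\gamma)=(1,2,1)$ and the triple is principal. All three cases
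are excluded, so $\alpha-\beta+\gamma\ne0$ and
$|p-q+r|\ge M_k-9M_{k-1}>M_k/2$.
\end{proof}

\subsection{The amplitudes}
Let $\CC$ be the set of smooth functions $[0,1]\to\mathbb C$ that vanish
near $t=0$. It is an algebra, closed under differentiation and conjugation.
We define a formal series
\begin{equation}\label{series}
u=\sum_{k\ge1}\Big(a_k(t)e^{iM_kx}+b_k(t)e^{iM_k'x}\Big),
\qquad a_k,b_k\in\CC,
\end{equation}
with partial sums $u^{(k)}$, starting from $u^{(0)}=0$. Given $u^{(k-1)}$,
let $f_k\in\CC$ be the Fourier coefficient of $E(u^{(k-1)})$ at the
frequency $n_k$. Choose, in this order,
\begin{enumerate}
\item[(i)] $b_k=-\overline{f_k/\omega}$;
\item[(ii)] $a_k\in\CC$ with $0\le a_k\le1$, equal to $1$ on an interval
$[t_k,1]$, $0<t_k<1$, that contains the support of $b_k$;
\item[(iii)] an integer $M_k\ge20M_{k-1}$ with $\log M_k\ge\sup_t|b_k(t)|$.
\end{enumerate}

\begin{proposition}\label{prop:formal}
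The coefficients of the series \eqref{series} satisfy \eqref{system} for
every $n$, and each sum in \eqref{system} has only finitely many nonzero
terms.
\end{proposition}

\begin{proof}
Let $n=n_k$. For $j\ge k$ we have $M_j/2>|n_k|$. Hence $n_k$ is not a
frequency of level $\ge k$. By Lemma~\ref{lem:freq}, a triple of level
$j\ge k$ with nonzero weight and output $n_k$ must be principal, and then
$n_j=n_k$, so $j=k$. The linear term and the finitely many triples of level
less than $k$ together contribute $f_k$. The left side of \eqref{system} is
therefore
\[
f_k+\omega a_k^2\overline{b_k}=(1-a_k^2)f_k=0. \qedhere
\]
\end{proof}

\section{A nonzero solution with zero datum}\label{sec:solution}

\subsection{Convergence of the series}
Fix $s<0$, which played no part in the construction, and let $\|\cdot\|$
be the norm of $C^0([0,1],H^s)$. Since $M_k\ge20^k$,
\[
S=\sum_{k\ge1}(2k\log M_k)^3(M_k/2)^s<\infty.
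\]
Indeed $k\le\log M_k$, so the $k$-th term is
$O(M_k^{s/2})=O(20^{ks/2})$.

By (ii) and (iii), all coefficients of $u$ of level at most $k$ are bounded
by $\log M_k$. The modes $U_n=\hu_n(t)e^{inx}$ therefore satisfy
\begin{equation}\label{linear}
\sum_n\|U_n\|\le\sum_{k\ge1}2M_k^s\log M_k\le S .
\end{equation}
Thus \eqref{series} defines $u\in C^0([0,1],H^s)$ with $u(0,\cdot)=0$.
Since $a_1(1)=1$, we have $u\not\equiv0$.

\subsection{Summability of the interactions}
On trigonometric polynomials with coefficients in $\CC$, the Duhamel
operator
\[
DF(t)=-i\int_0^te^{i(t-t')\Delta}F(t')\,dt'
\]
is a two-sided inverse of $L$, and $\|DF\|\le\|F\|$. Put
\[
T_{pqr}=D\big(c_{pqr}\,\hu_p\overline{\hu_q}\,\hu_r\,e^{i(p-q+r)x}\big).
\]
Multiplying \eqref{system} by $e^{inx}$ and applying $D$ gives
\begin{equation}\label{integral}
\sum_{p-q+r=n}T_{pqr}=-\omega^{-1}U_n,\qquad n\in\Z.
\end{equation}

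\begin{lemma}\label{lem:sum}
$\sum_{p,q,r}\|T_{pqr}\|<\infty$, and $\sum_{p,q,r}T_{pqr}=-\omega^{-1}u$.
\end{lemma}

\begin{proof}
There are at most $(2k)^3$ triples of level $k$. By Lemma~\ref{lem:freq},
each nonprincipal one has $\|T_{pqr}\|\le(\log M_k)^3(M_k/2)^s$. So the
norms of all nonprincipal terms add up to at most $S$.

For each $n$, exactly one term on the left of \eqref{integral} is
principal. Its norm is at most $|\omega|^{-1}\|U_n\|$ plus the norms of
the nonprincipal terms with output $n$. Summing over $n$ and using
\eqref{linear}, we find that the norms of the principal terms add up to at
most $|\omega|^{-1}S+S$.

The series may now be grouped by output, and \eqref{integral} gives its sum.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $(\PP_N)$ be any sequence of Fourier cutoff operators. By
\eqref{expand}, Lemma~\ref{lem:sum} and dominated convergence,
\begin{equation}\label{limit}
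D\NN(\PP_Nu)=\sum_{p,q,r}m_N(p)\overline{m_N(q)}m_N(r)\,T_{pqr}
\longrightarrow-\omega^{-1}u
\end{equation}
in $C^0([0,1],H^s)$. Apply $L$, which is continuous on distributions. We
obtain $\NN(\PP_Nu)\to-\omega^{-1}Lu$ in $\mathcal D'((0,1)\times\T)$.
Hence $\NN(u)$ exists and $Lu+\omega\NN(u)=0$, so $u$ is a weak solution in
the extended sense.

Applying instead the isometry $ie^{-it\Delta}$ to \eqref{limit}, we obtain
\[
\int_0^te^{-it'\Delta}\NN(\PP_Nu)(t')\,dt'
\longrightarrow-i\omega^{-1}e^{-it\Delta}u
\quad\text{in }C^0([0,1],H^s).
\]
The limit vanishes at $t=0$, and its time derivative is
$-\omega^{-1}e^{-it\Delta}Lu=e^{-it\Delta}\NN(u)$. This is the asserted
convergence in $C^{-1}([0,1],H^s)$. \qed

\begin{remark}
Like the solution in \cite{christ}, $u$ is also a limit of smooth solutions
with zero data and forces tending to zero. The partial sums $u^{(k)}$ are
sharp Fourier truncations of $u$, so \eqref{limit} gives
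\[
\|e^{-it\Delta}E(u^{(k)})\|_{C^{-1}([0,1],H^s)}
=\|u^{(k)}+\omega D\NN(u^{(k)})\|\to0 .
\]
\end{remark}

\section{Variants}\label{sec:variants}

We prove Theorem~\ref{thm:quad}. Multiplying $u$ by a complex constant
reduces each case to $\omega=1$. Now $E(v)=Lv+Q(v)$, and ordered pairs
replace triples. The frequencies of level $k$ will lie within $k$ of
$\pm M_k$. Label them $\pm1$ accordingly, and label those of lower level
$0$. Call a pair of level $k$ principal if its labels cancel in its output.
Every other pair of level $k$ has output of modulus at least
$M_k-6M_{k-1}>M_k/2$, which replaces Lemma~\ref{lem:freq}. Only the
treatment of the principal terms in Proposition~\ref{prop:formal} and
Lemma~\ref{lem:sum} has to be changed.

\subsection{The nonlinearities $u^2$ and $\bar u^2$}
For $u^2$ the output of $(p,q)$ is $p+q$. Take $M_k'=n_k-M_k$ and
$b_k=-f_k/2$. For $\bar u^2$ the output is $-p-q$. Take $M_k'=-n_k-M_k$ and
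$b_k=-\overline{f_k}/2$. In both cases the principal pairs are $(M_k,M_k')$
and $(M_k',M_k)$, and each contributes $-f_k/2$ at the frequency $n_k$. So
Proposition~\ref{prop:formal} holds. The two principal terms in
\eqref{integral} are equal, so the proof of Lemma~\ref{lem:sum} bounds each
of them.

\subsection{The nonlinearity $|u|^2-\mu(|u|^2)$}
Here only pairs with $p\neq q$ occur, and the output is $p-q$. Since $Q(u)$
is real with mean zero, $Lu$ must be so too. For $g\in\CC$ and $m\ge1$ put
\[
W(g,m)=(g+im^{-2}g')e^{imx}+(\bar g+im^{-2}\bar g')e^{-imx}.
\]
Then $LW(g,m)=-2\operatorname{Re}\big((m^2g+m^{-2}g'')e^{imx}\big)$. Take
\[
u=\sum_{k\ge1}\big(W(a_k,M_k)+W(b_k,M_k+k)\big).
\]
Let $f_k$ now be the coefficient of $E(u^{(k-1)})$ at the frequency $k$,
and let $b_k=-f_k/2$. Choose $a_k$ as in (ii). In (iii), require $\log M_k$
to bound both $|a_k|+|a_k'|$ and $|b_k|+|b_k'|$.

The principal pairs with output $k$ are $(M_k+k,M_k)$ and $(-M_k,-M_k-k)$.
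They contribute $b_k\pm i(M_k+k)^{-2}b_k'$, with sum $-f_k$. Thus the
equation at frequency $k$ holds. The equation at $-k$ is its conjugate, and
the one at $0$ is trivial. For each output $\pm k$, the proof of
Lemma~\ref{lem:sum} bounds the sum of the two principal terms. Their
difference has norm at most $2M_k^{-2}\log M_k$, which is summable. Hence
Lemma~\ref{lem:sum} holds here as well.

In all three cases \eqref{limit} follows with $Q$ in place of $\NN$, and
the proof ends as before. \qed

\begin{thebibliography}{9}

\bibitem{bourgain}
J.~Bourgain,
\emph{Fourier transform restriction phenomena for certain lattice subsets
and applications to nonlinear evolution equations. I. Schr\"odinger
equations}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{christ}
M.~Christ,
\emph{Nonuniqueness of weak solutions of the nonlinear Schr\"odinger
equation}, preprint (2005), arXiv:math/0503366.

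\bibitem{gmpr}
N.~Gismondi, K.~Ma, M.~Pathak, and A.~F.~Radu,
\emph{Non-unique solutions to the periodic gKdV equation},
preprint (2026), arXiv:2606.06916.

\bibitem{gko}
Z.~Guo, S.~Kwon, and T.~Oh,
\emph{Poincar\'e--Dulac normal form reduction for unconditional
well-posedness of the periodic cubic NLS},
Comm. Math. Phys. 322 (2013), 19--48.

\bibitem{lr}
P.~G.~Lemari\'e-Rieusset,
\emph{Highly singular (frequentially sparse) steady solutions for the 2D
Navier--Stokes equations on the torus}, arXiv:2402.07534 (2024).

\bibitem{peng}
Q.~Peng,
\emph{Sharp non-uniqueness of singular solutions to the one-dimensional
periodic cubic nonlinear Schr\"odinger equation},
preprint (2026), arXiv:2608.07866.

\bibitem{scheffer}
V.~Scheffer,
\emph{An inviscid flow with compact support in space-time},
J. Geom. Anal. 3 (1993), 343--401.

\bibitem{shnirelman}
A.~Shnirelman,
\emph{On the nonuniqueness of weak solution of the Euler equation},
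Comm. Pure Appl. Math. 50 (1997), 1261--1286.

\bibitem{tychonoff}
A.~Tychonoff,
\emph{Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur},
Mat. Sb. 42 (1935), 199--216.

\end{thebibliography}

\end{document}
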